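\documentclass[twocolumn,superscriptaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{QCD Factorization of Semi-inclusive DIS with Detected Soft Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factorization of semi-inclusive deep inelastic scattering (SIDIS) is extended to final states in which soft particles are detected together with jets and target remnants. We prove to all orders in massless QCD that the expansion of a SIDIS amplitude in any soft or collinear limit with Bjorken $x$ bounded away from zero is, at every power, the analytic continuation of the expansion of an annihilation amplitude. No pinched Glauber region arises at any power. The leading term factorizes into operator matrix elements, and its soft factor equals that of $e^+e^-$ annihilation for any number of jets and any soft final state.
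\end{abstract}

\maketitle

\section{Introduction}

Factorization separates the short-distance part of a hard process from long-distance functions that can be measured once and used elsewhere. The delicate step in proving it is the Glauber region, where the eikonal approximation fails. Zhou \cite{Zhou} treated this step for SIDIS at operator level. He removed the interactions that precede the hard collision, deformed the soft momenta, and absorbed the soft gluons into future-pointing Wilson lines. These lines are then eliminated by unitarity, so the result applies only if no soft hadron is detected. It is also limited to leading power. In this paper we allow soft particles to be detected, and we control the Glauber region at all powers.

We consider the process
\begin{equation}
e+p\to e+X ,
\end{equation}
where $X$ contains particles of momenta $k_a$. The momentum transfer is $q$, and
\begin{equation}
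K=\sum_a k_a=p+q,\qquad x=\frac{-q^2}{2p\cdot q}>0 .
\end{equation}
A measurement is a weight $w(X)$ in the hadronic tensor
\begin{align}
H^{\mu\nu}[w]&=\sum_X(2\pi)^D\delta^D(p+q-K)\,w(X)\,
\mathcal M^{\mu*}\mathcal M^{\nu},\nonumber\\
\mathcal M^\mu&=\langle X|J^\mu(0)|p\rangle . \label{H}
\end{align}

If only energetic particles are detected, leading-power factorization is known \cite{CSS}. Collins \cite{Collins} extended it to target fragments, which are described by fracture functions \cite{TV,BS}. His proof reroutes soft momenta to avoid a pinch and then cancels the soft factor. Strict collinear factorization of DIS amplitudes has been argued on related grounds \cite{CFR,FSS}. Contour arguments for Glauber operators at leading power are given in \cite{BGGP}.

If soft particles are detected, the soft factor survives. The need for a factorization theorem in this region was stressed in \cite{Boglione}. The all-order amplitude theorem of Feige and Schwartz \cite{FS} includes soft particles, but excludes particles collinear to an incoming one, and hence the target remnant. Universality of the soft factor is a further question. It is known for transverse momentum distributions \cite{CM}, and a formal argument covers the endpoint of inclusive DIS \cite{FL}. For a general measurement, equality of the DIS and $e^+e^-$ soft functions was proved at $O(\alpha_s^2)$ in \cite{KLL}. Equality of the one-loop double emission amplitudes was found in \cite{Zhu}.

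Beyond leading power one needs all regions of a graph, including those hidden by cancellations between terms of the Symanzik polynomial \cite{GHJM}. With two incoming partons such regions do occur \cite{BHJNS}, and they prevent the continuation from timelike to spacelike collinear limits \cite{CGM}. They can be searched for graph by graph \cite{HRF}. The all-order classification of \cite{Ma} leaves out both hidden regions and collinear external momenta. We know of no earlier proof that excludes them from SIDIS at all orders and powers.

We work in perturbation theory with massless propagators, in Feynman gauge and dimensional regularization. In Sec.~\ref{time} we derive a sharp inequality for an arbitrary SIDIS graph. In Sec.~\ref{path} it gives an explicit integration path, valid for all final states, and the continuation of the full asymptotic expansion from annihilation to SIDIS. In Sec.~\ref{wilson} we treat Wilson lines and prove the equality of the soft factors to all orders. None of these three results assumes factorization. In Sec.~\ref{fact} we combine them with the published theorem for annihilation and obtain the factorization of SIDIS with detected soft particles.

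\section{Absence of Interactions Before the Hard Collision}
\label{time}

In this section we show that no vertex precedes the hard vertex in the light-front time of the target. We then bound the time at which the target itself enters.

Take a connected graph with $E$ lines and $L$ loops. The current acts at the vertex $O$, the target attaches at $P$, and $k_a$ leaves at the vertex $a$. We assume only that $p$ is null and that $p$ and the $k_a$ lie in the closed forward cone.

To compare two processes, let the momentum $zp$ \emph{leave} at $P$. The $k_a$ and the wave function of this leg are held fixed. For $z>0$ the graph describes annihilation, with all particles outgoing. For $z=-1$ it describes SIDIS.

After the loop integrations, the graph is a finite sum of polynomials in $k_a$ and $zp$ multiplied by integrals
\begin{equation}
\int_0^\infty\prod_e\frac{\ud\alpha_e}{\alpha_e}\,\alpha_e^{\nu_e}\;
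\U^{-s}\,e^{iV_z}. \label{schwinger}
\end{equation}
Here $\nu_e$ and $s-D/2$ are integers and $\U$ is the first Symanzik polynomial. The exponent $V_z$ is the stationary value of $\sum_e\alpha_e\ell_e^2$ with respect to the loop momenta. From now on $\ell_e$ denotes the momentum of line $e$ at the stationary point. At $z=-1$ we define
\begin{equation}
g_e=\alpha_e\frac{\partial V_{-1}}{\partial\alpha_e}=\alpha_e\ell_e^2 .
\end{equation}

\medskip
\noindent\textbf{Result 1.} \textit{We have $V_z=A+zB$. The polynomials $\U$, $\U A$ and $\U B$ are multilinear in $\alpha$, with non-negative coefficients and degrees $L$, $L+1$ and $L+1$. For all $\alpha_e>0$,}
\begin{gather}
\sum_e\max(-g_e,0)\ \ge\ xB , \label{ioffe}\\
\sum_e|g_e|\ \ge\ \kappa\,(A+B),\qquad \kappa=\frac{x}{2-x}. \label{gap}
\end{gather}

The proof has three steps. It is a quantitative form of the space-time picture of Coleman and Norton \cite{CN}, combined with light-front ordering and the time scale of Ioffe \cite{Ioffe}.

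(1) Stationarity means that $\sum\pm\alpha_e\ell_e=0$ around each loop. Hence there are positions $y_v$, with $y_O=0$, such that $\alpha_e\ell_e=y_{v'}-y_v$ for a line directed from $v$ to $v'$. Momentum conservation at the vertices $v\neq O$ is then a discrete Poisson equation, with solution
\begin{equation}
y_v=\sum_aG_{va}k_a+zG_{vP}\,p .
\end{equation}
The matrix $G$ is the inverse of the graph Laplacian with conductances $1/\alpha_e$, grounded at $O$. By the matrix-tree theorem,
\begin{equation}
\U\,G_{vv'}=\sum_T\prod_{e\notin T}\alpha_e ,
\end{equation}
where $T$ runs over the spanning two-forests with $v,v'$ in one tree and $O$ in the other. Summation by parts gives $V_z=\sum_ak_a\cdot y_a+zp\cdot y_P$. Since $p^2=0$, this is $A+zB$ with
\begin{equation}
A=\sum_{a,b}G_{ab}\,k_a\cdot k_b,\qquad B=2\sum_aG_{Pa}\,p\cdot k_a .
\end{equation}
All the scalar products are non-negative, which proves the statements about the polynomials. The light-front time of a vertex is
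\begin{equation}
\tau_v\equiv p\cdot y_v=\sum_aG_{va}\,p\cdot k_a\ \ge\ 0 .
\end{equation}
Thus no vertex is earlier than $O$, and $B=2\tau_P$.

(2) Set $z=-1$. Choose $\tau$ with $0<\tau<\tau_P$, different from all $\tau_v$. The set of vertices with $\tau_v<\tau$ contains $O$ but not $P$. Direct the lines that leave this set outwards, and call them the cut. Each of them has $p\cdot\ell_e=(\tau_{v'}-\tau_v)/\alpha_e>0$. Therefore
\begin{equation}
\tilde\ell_e=\ell_e-\frac{\ell_e^2}{2p\cdot\ell_e}\,p
\end{equation}
is null and future-directed. Momentum conservation for the set reads
\begin{gather}
q+\eta(\tau)\,p=\sum_{e\in\rm cut}\tilde\ell_e+\sum_{\tau_a<\tau}k_a ,\label{cut}\\
\eta(\tau)=\sum_{e\in\rm cut}\frac{-\ell_e^2}{2p\cdot\ell_e}.
\end{gather}
The right side of (\ref{cut}) lies in the closed forward cone. The square of the left side is $2p\cdot q\,(\eta-x)$. Hence $\eta(\tau)\ge x$.

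(3) Integrate this inequality over $0<\tau<\tau_P$. A line belongs to the cut for a time of at most $\alpha_e\,p\cdot\ell_e$, so
\begin{equation}
x\tau_P\le\tfrac12\sum_e\alpha_e\max(-\ell_e^2,0).
\end{equation}
This is (\ref{ioffe}). By homogeneity, $\sum_eg_e=A-B$. It follows that
\begin{equation}
\sum_e|g_e|\ge A-B+2xB,\qquad \sum_e|g_e|\ge B-A .
\end{equation}
Adding $1-x$ times the second inequality to the first gives (\ref{gap}), and completes the proof.

The constant $\kappa$ cannot be improved. For a single line joining $O$ to a vertex that carries all the other legs, (\ref{gap}) is an equality.

A hidden region is a scaling limit in which the leading terms of $\U V_{-1}$ and of its derivatives all cancel at positive $\alpha$. In such a limit $g_e/(A+B)\to0$ for every line. This contradicts (\ref{gap}) unless $x\to0$.

Composite legs are covered. A detected particle may be represented by a local operator with $k_a^2>0$. If one of the $k_a$ leaves at $P$, then $P$ can be a colour-singlet source of spacelike momentum $p-k_a$, with spectator lines attached.

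The bound on $\tau_P$ also survives masses. Let the target momentum be $p+\bar p$, with $\bar p$ null and $2p\cdot\bar p=M^2$. Assume that the target is stable: whenever a cut separates $P$ from $O$, the masses of the cut lines and of the particles emitted on the side of $P$ add up to at least $M_*>M$. Replace $\ell_e^2$ by $\ell_e^2-m_e^2$ in steps (2) and (3). For $\tau_P>0$ nothing else changes. For $\tau_P<0$, cut at $\tau_P<\tau<0$. Then $p+\bar p$ replaces $q$ in (\ref{cut}), which gives $(1+\eta)M^2\ge M_*^2$. In both cases
\begin{equation}
\sum_e\alpha_e|\ell_e^2-m_e^2|\ge
2|\tau_P|\min\Big(x,\frac{M_*^2}{M^2}-1\Big). \label{massive}
\end{equation}
In the remaining sections all propagators are massless.

\section{Deformation of the Integral Path at All Powers}
\label{path}

In this section we construct one integration path that serves for every final state. We use it to show that the SIDIS expansion is the continuation of the annihilation expansion.

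Let the $k_a(\lambda)$ be real-analytic functions of a parameter $0\le\lambda\le1$, with $x(\lambda)\ge x_0>0$. As $\lambda\to0$, any particles may become soft, or collinear to each other or to $p$, at any integer rates. Define the connected domain
\begin{equation}
\Omega=\{\im z>0\}\cup\{\re z>0\}\cup\{|z+1|<\rho\}.
\end{equation}

\medskip
\noindent\textbf{Result 2.} \textit{There is a $\rho>0$, depending only on $x_0$, $E$ and $L$, with the following properties. The annihilation graph extends holomorphically from $z>0$ to $\Omega$, and its value at $z=-1$ is the SIDIS graph with the causal prescription. Each of its Laurent coefficients in the regulators has an asymptotic expansion}
\begin{equation}
\sum_{\gamma,m}c_{\gamma m}(z)\,\lambda^{\gamma}\ln^m\lambda ,
\qquad\lambda\to0, \label{expansion}
\end{equation}
\textit{uniformly on compact subsets of $\Omega$, with all $c_{\gamma m}$ holomorphic on $\Omega$.}
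\medskip

The exponents $\gamma$ are rationals with a common denominator and are bounded below. Finitely many $m$ occur for each $\gamma$. The proof uses only Result 1, with $\kappa$ evaluated at $x_0$, and has five steps.

(1) Put $W=A+B$. Integrating over the common scale of the $\alpha_e$ shows that (\ref{schwinger}) equals $\Gamma(s)/\Gamma(s+Ls-\sum_e\nu_e)$ times the Lee--Pomeransky integral \cite{LP}
\begin{equation}
I(z)=\int_0^\infty\prod_e\frac{\ud\alpha_e}{\alpha_e}\,\alpha_e^{\nu_e}\;
\U^{-s}\,(1-iV_z)^{-s}. \label{LP}
\end{equation}
We treat $\nu_e$ and $s$ as complex regulators. We compare $I$ with the positive integral
\begin{equation}
I_+=\int_0^\infty\prod_e\frac{\ud\alpha_e}{\alpha_e}\,\alpha_e^{\re\nu_e}\;
[\U(1+W)]^{-\re s}.
\end{equation}
Suppose that $\re s>0$ and that $\re\nu/\re s$ lies in the interior of the Newton polytope of $\U(1+W)$. Then $I_+$ converges, and its integrand decays exponentially in the variables $\ln\alpha_e$ \cite{NP}. We start with such values and continue to the physical ones at the end. If the polytope has no interior, the integral is scaleless and vanishes for all $z$.

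If $\im z>0$ or $\re z>0$, the three numbers $1$, $-iA$ and $-izB$ lie in a fixed cone of opening less than $\pi$ that avoids the negative axis. Then $|1-iV_z|\ge{\rm const}\,(1+W)$, locally uniformly in $z$. So (\ref{LP}) is holomorphic on this part of $\Omega$ without any deformation.

(2) Near $z=-1$ we use the path
\begin{equation}
\tilde\alpha_e=\alpha_e\,e^{i\theta d_e},\qquad d_e=\frac{g_e}{W}. \label{deform}
\end{equation}
Deformations along the gradient are familiar from numerical integration \cite{NS}. What we add is that, with this normalization, one fixed $\theta$ works for all $\alpha$ and all final states.

Multilinearity and positivity give $|\alpha_e\partial_eA|\le A$ and $|\alpha_e\partial_eB|\le B$, so $|d_e|\le1$. From (\ref{gap}) and the Cauchy--Schwarz inequality,
\begin{equation}
\sum_ed_e^2\ge\kappa^2/E .
\end{equation}

Fix $\alpha$ and $d$, and consider the point $\alpha_ee^{\sigma d_e}$ for complex $\sigma$ with $|\sigma|\le r\equiv1/(2L+2)$. Every monomial of $\U$, $\U A$ and $\U B$ is multiplied by a factor $e^\phi$ with $|\phi|\le1/2$. Such a factor has real part above $1/2$ and modulus below $2$. At this point, therefore,
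\begin{equation}
\re\U\ge\tfrac12\U(\alpha),\quad |A|\le4A(\alpha),\quad |B|\le4B(\alpha).
\end{equation}

Let $h(\sigma)=V_{-1}(\alpha e^{\sigma d})$. Then $h(0)$ is real, $h'(0)=W\sum_e d_e^2$, and $|h|\le4W$. Here and below, $W$ without an argument means $W(\alpha)$. For $0\le\theta\le r/2$, Cauchy's estimates give
\begin{gather}
|h(i\theta)-h(0)-i\theta h'(0)|\le8W\theta^2/r^2,\\
|A(\tilde\alpha)-A(\alpha)|+|B(\tilde\alpha)-B(\alpha)|\le8W\theta/r .\label{first}
\end{gather}
Choose
\begin{equation}
\theta_0=\frac{\kappa^2r^2}{16E},\qquad
c=\frac{\theta_0\kappa^2}{4E},\qquad \rho=\frac c4 .
\end{equation}
For $0\le\theta\le\theta_0$ we obtain
\begin{equation}
\im V_{-1}(\tilde\alpha)\ge\frac{\theta\kappa^2}{2E}\,W. \label{gain}
\end{equation}
Now $V_z=V_{-1}+(z+1)B$ and $|B(\tilde\alpha)|\le4W$. Thus, at $\theta=\theta_0$ and for $|z+1|\le\rho$,
\begin{equation}
\re[1-iV_z(\tilde\alpha)]\ge1+cW. \label{damp}
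\end{equation}

The $d_e$ and their derivatives with respect to $\ln\alpha$ are polynomials in bounded ratios. Each ratio is a term of $\U A$ or $\U B$ divided by $\U W$, or a term of $\U$ divided by $\U$. The Jacobian of (\ref{deform}) is therefore bounded. It follows that the integral along (\ref{deform}) with $\theta=\theta_0$ is holomorphic in the disc $|z+1|<\rho$, and that it obeys
\begin{equation}
|I(z)|\le C\,I_+ . \label{dominate}
\end{equation}
The constant $C$ depends on $x_0$, the graph and the regulators, but not on the final state.

(3) We check that this is the causal integral. Replace $V_z$ by $V_z+i\delta W$ with $\delta>0$, and let $z$ lie in the closed upper half of the disc. For every $\theta\in[0,\theta_0]$, Eqs.~(\ref{first}) and (\ref{gain}) give
\begin{equation}
\im V_z(\tilde\alpha)\ge\theta W\Big(\frac{\kappa^2}{2E}-\frac{8\rho}{r}\Big)\ge0
\end{equation}
and $\re W(\tilde\alpha)\ge W/2$. So $1-iV_z+\delta W$ has real part at least $1+\delta W/2$ throughout the deformation.

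No singularity is crossed, and the integrand decays exponentially in $\ln\alpha$. By Stokes' theorem the real path may be replaced by the path at $\theta_0$. There (\ref{damp}) allows $\delta\to0$ by dominated convergence. Feynman's term $i\delta'\sum_e\alpha_e$ may be included as well. It only increases the real part, and does not change the limit.

At $z=-1$ the limit is the SIDIS integral. For $\im z>0$ it is the function of step (1). The two pieces thus form one holomorphic function on $\Omega$.

(4) We now resolve the dependence on $\lambda$, using geometric sector decomposition \cite{KU}. After a rescaling of $\lambda$, each nonzero coefficient of $\U A$ and $\U B$ is a power of $\lambda$ times a positive analytic function on $[0,1]$. Each term of $\U$, $\U A$ and $\U B$ is then a monomial in $(\alpha,\lambda)$, up to such a function.

Divide the half-space $\ln\lambda\le0$ of the variables $(\ln\alpha,\ln\lambda)$ by the coordinate hyperplanes and by all hyperplanes on which two of these monomials are equal. Subdivide the pieces into simplicial cones with integer generators. In each cone, $\alpha_e$ and $\lambda$ are monomials in new variables $t\in(0,1]^{E+1}$, and
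\begin{equation}
\lambda=\prod_jt_j^{\psi_j},\qquad\psi_j\ge0 .
\end{equation}

The monomials are totally ordered within a cone. The ratio of a smaller one to a larger one is a product of non-negative integer powers of the $t_j$. Hence each of $\U$, $\U W$ and $\U(1+W)$ equals its largest monomial times a positive smooth function on the \emph{closed} cube. The bounded ratios of step (2) are smooth there too. So are $d_e$, the Jacobian, and
\begin{equation}
\frac{\U(\tilde\alpha)}{\U(\alpha)},\qquad
\frac{1-iV_z(\tilde\alpha)}{1+W}.
\end{equation}
By steps (1) and (2), these last two functions stay away from zero and from the negative axis. This is true both on the real path and on the deformed path, in the respective ranges of $z$.

(5) The rest is the standard Mellin argument \cite{AGV}. Let $\chi(\lambda)$ be smooth, equal to $1$ near $0$, and equal to $0$ near $1$. For large $\re u$, step (4) gives
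\begin{equation}
\int_0^1\!\frac{\ud\lambda}{\lambda}\lambda^u\chi I
=\sum_{\rm cones}\int_0^1\!\prod_j\frac{\ud t_j}{t_j}\,
t_j^{\phi_j+\psi_ju}f(t;z). \label{mellin}
\end{equation}
The $\phi_j$ are linear in $(\nu,s)$, with integer coefficients, and are the same for both paths. The function $f$ is smooth on the closed cube, holomorphic in $z$, entire in $(\nu,s)$, and independent of $u$.

Integration by parts in the $t_j$ continues (\ref{mellin}) meromorphically in $(\nu,s,u)$. The only poles are at
\begin{equation}
\phi_j+\psi_ju=0,-1,-2,\dots , \label{poles}
\end{equation}
and their positions do not depend on $z$. Away from the poles, the result is bounded in vertical strips of $u$.

Multiplying (\ref{mellin}) by $u^n$ amounts to applying $(-\lambda\partial_\lambda)^n$ to the integrand of $\chi I$. This preserves the form of (\ref{mellin}), because in each cone $\lambda\partial_\lambda$ is a constant linear combination of the $t_j\partial_{t_j}$. The transform therefore falls faster than any power of $\im u$.

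The inverse Mellin transform, taken at large $\re u$, gives the continuation of $I$ in the regulators. Move its contour to the left. Near the physical values of the regulators, the poles (\ref{poles}) form clusters around rational values of $u$. Enclose each cluster in a fixed circle and take a Laurent coefficient in the regulators. The circles give the terms of (\ref{expansion}), with coefficients holomorphic in $z$. The shifted contour gives a remainder of arbitrarily high power, locally uniformly in $z$. The expansions obtained from the two paths agree where both apply, since an expansion of the form (\ref{expansion}) is unique. This proves Result 2.

\medskip
We call a function \emph{regular} if it has an expansion (\ref{expansion}) of this kind for some $\rho$. Sums and products of regular functions are regular. The identity theorem, applied to each $c_{\gamma m}$, gives the rule we need:

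\medskip
\noindent\textit{If two regular functions agree through the power $\lambda^\gamma$ on an interval of positive $z$, they agree through the same power at $z=-1$.}
\medskip

In particular, a term that is absent from the annihilation expansion of a graph is absent from its SIDIS expansion. There is no additional Glauber term at any power.

\section{Directions of Soft and Collinear Wilson Lines}
\label{wilson}

In this section we extend Result 2 to operator matrix elements, and show that the Wilson line of the target can be taken to point to the future.

For a null vector $n$ and an outgoing colour charge $\mathbf T$, define
\begin{equation}
Y_n={\rm P}\exp\Big[ig\int_0^\infty\ud t\;n\cdot\mathsf A^c(tn)\,\mathbf T^c\Big],
\end{equation}
where $\mathsf A$ is the gluon field. The line of the crossed, incoming parton is $Y_{-n}$. For jet directions $n_1,\dots,n_N$ the soft amplitude is
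\begin{equation}
\mathcal S_z(X_s)=\langle X_s|\,T\,Y_{zp}\,Y_{n_1}\cdots Y_{n_N}|0\rangle .
\end{equation}
It is a matrix in the colour space of $N+1$ partons.

Let $\Phi_i$ be a quark field or a transverse gluon field strength, dressed with a future-pointing Wilson line along an auxiliary null vector $\bar n_i$. The collinear amplitudes are
\begin{align}
\mathcal J_i(X_i)&=\langle X_i|\Phi_i(0)|0\rangle,\qquad i\ge1,\nonumber\\
\mathcal J_0(z;X_0)&=\langle zp,X_0|\Phi_0(0)|0\rangle .
\end{align}
They are normalized to $1$ for a single parton. We write $K_0$ for the momentum of $X_0$ and set
\begin{equation}
\zeta=\frac{\bar n_0\cdot K_0}{\bar n_0\cdot p},\qquad \xi=1-\zeta .
\end{equation}
All these matrix elements are taken in pure dimensional regularization.

\medskip
\noindent\textbf{Result 3.} \textit{For fixed $\xi>0$, these amplitudes are regular, and}
\begin{equation}
\mathcal J_0(-1;X_0)=\langle X_0|\Phi_0(0)|p\rangle , \label{J0}
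\end{equation}
\textit{with the Wilson line in $\Phi_0$ still pointing to the future. For every $N$, every state $X_s$ and every order in $g$,}
\begin{equation}
\mathcal S_{-1}(X_s)=\mathcal S_{1}(X_s). \label{soft}
\end{equation}

(1) An eikonal graph is a limit of ordinary graphs. Replace a Wilson line along $n$ by a chain of ordinary lines that starts at $O$, and let an extra momentum $\Lambda n$ leave at its last vertex. On the chain put $\alpha_e=\beta_e/\Lambda$. As $\Lambda\to\infty$,
\begin{equation}
\alpha_e(\Lambda n+l_e)^2\to2\beta_e\,n\cdot l_e ,
\end{equation}
which is the Schwinger exponent of the eikonal propagator.

The quadratic form in the loop momenta is polynomial in $1/\Lambda$. Hence $\U$, $\U A$ and $\U B$ converge coefficient by coefficient. The limit of $\U$ is nonzero, because the chains form a tree. Multilinearity, positivity and homogeneity pass to the limit, and the $g_e$ converge. To apply Sec.~\ref{path}, it remains to check (\ref{ioffe}).

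(2) The graphs of $\mathcal J_i$ with $i\ge1$ have $B=0$, and (\ref{ioffe}) is trivial. For $\mathcal J_0$ the total outgoing momentum is $K=K_0+\Lambda\bar n_0$, so
\begin{equation}
1-x=\frac{K^2}{2p\cdot K}\ \to\ \zeta .
\end{equation}
Thus (\ref{ioffe}) holds in the limit, with $x$ replaced by $\xi$, and Result 2 applies. The continuation changes only the external leg, not the direction $\bar n_0$. This gives (\ref{J0}). For a gluon the normalization of $\Phi_0$ contains $1/(z+\zeta)$, which is holomorphic on $\Omega$ once $\rho<\xi$.

(3) In $\mathcal S_z$, the chain of the target carries the momentum $z\Lambda p$. In the limit, $V_z$ depends on $z$ and on the parameters of this chain only through the products $z\beta_e$. At $z=-1$, therefore,
\begin{equation}
\sum_{e\in\rm chain}g_e=-B .
\end{equation}
This implies (\ref{ioffe}) with $x=1$. So each graph is holomorphic on $\Omega$, and at $z=-1$ it is the graph with an incoming line.

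For $z>0$, the graph depends on $z$ only through the factors $zp^\mu/(zp\cdot l+i0)$, and so it is constant. A holomorphic function on $\Omega$ that is constant on the positive axis is constant everywhere. This proves (\ref{soft}), graph by graph.

\medskip
It is useful to compare this with known results. The one-loop soft current \cite{CG} contains the factor
\begin{equation}
\left[\frac{-s_{ij}-i0}{(-s_{ik}-i0)(-s_{kj}-i0)}\right]^{\epsilon},
\end{equation}
where $i,j$ are hard partons, $k$ is the soft gluon and $\epsilon=(4-D)/2$. Under $p_i\to zp_i$ in the upper half-plane, $z$ cancels from it. The equalities between DIS and annihilation amplitudes in \cite{KLL,Zhu} are further low-order cases of (\ref{soft}).

The argument cannot be repeated for a second incoming line. Once one line has been crossed, $A$ is no longer positive. This agrees with the different Drell--Yan amplitudes found in \cite{KLL,Zhu}.

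That timelike and spacelike splitting amplitudes are continuations of each other was argued in \cite{CYZZ}. Equation (\ref{J0}) gives an explicit domain for this continuation. Result 2 adds that the continuation commutes with the soft and collinear expansion of the \emph{full} amplitude. This is the step that fails with two incoming partons \cite{CGM}.

\section{Factorization with Detected Soft Particles}
\label{fact}

We now derive the factorized SIDIS amplitude and the corresponding hadronic tensor.

Group the final partons as $X=X_0X_1\cdots X_NX_s$. The set $X_0$ is the target remnant, collinear to $n_0=p$. The sets $X_1,\dots,X_N$ are jets, and the directions $n_0,\dots,n_N$ are distinct. A momentum in $X_i$ has the on-shell form
\begin{equation}
k=\zeta_k\,n_i+\lambda k_\perp-
\frac{\lambda^2k_\perp^2}{2\zeta_k\,n_i\cdot\bar n_i}\,\bar n_i ,
\end{equation}
and a momentum in $X_s$ is $\lambda^b$ times a fixed null vector. We write $\hat k_i$ for the total momentum of jet $i$ at $\lambda=0$. At $\lambda=0$ we have
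\begin{equation}
q+\xi p=\sum_i\hat k_i ,
\end{equation}
and squaring this shows that $\xi\ge x>0$.

Our one input from the literature on factorization is the theorem for amplitudes with \emph{all particles outgoing}. It states that, to all orders and for $z>0$,
\begin{align}
\mathcal M^\mu(z)\simeq{}&\mathcal J_0(z;X_0)\prod_{i=1}^N\mathcal J_i(X_i)\;
\mathcal S_z(X_s)\nonumber\\
&\times\mathcal C^\mu\big((z+\zeta)p,\hat k_1,\dots,\hat k_N\big). \label{input}
\end{align}
The symbol $\simeq$ means equality at leading power in $\lambda$, including all logarithms. The flavour, spin and colour indices of the $N+1$ parent partons are summed. The coefficient $\mathcal C^\mu$ is the on-shell amplitude for producing these partons, with the wave function of parent $0$ fixed at momentum $p$.

For $b=2$, Eq.~(\ref{input}) is the theorem of \cite{FS}. Its vacuum Wilson-line denominators are scaleless and equal $1$ in dimensional regularization. For $b=1$ it is the soft-collinear factorization of \cite{BPS}. What follows holds for either choice.

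The left side of (\ref{input}) is regular by Result 2. The factors $\mathcal J_i$ and $\mathcal S_z$ are regular by Result 3.

For $\mathcal C^\mu$, apply Result 2 with target momentum $\xi p$ and variable $z'=(z+\zeta)/\xi$. The Bjorken variable of this amplitude is $x/\xi$, evaluated at $\lambda=0$, and is positive. The map $z\mapsto z'$ sends each of the two half-planes of $\Omega$ into itself and fixes the point $-1$. Hence $\mathcal C^\mu$ is regular. At $z=-1$ it becomes the amplitude $\mathcal C^\mu_{\rm DIS}$ for an incoming parton of momentum $\xi p$.

The rule at the end of Sec.~\ref{path} now carries (\ref{input}) to $z=-1$. Using (\ref{J0}) and (\ref{soft}), we obtain the following.

\medskip
\noindent\textbf{Result 4.} \textit{To all orders, for any remnant, any jets and any soft partons,}
\begin{align}
\langle X|J^\mu(0)|p\rangle\simeq{}&
\langle X_0|\Phi_0(0)|p\rangle\prod_{i=1}^N\langle X_i|\Phi_i(0)|0\rangle\nonumber\\
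&\times\langle X_s|\,T\,Y_pY_{n_1}\cdots Y_{n_N}|0\rangle\nonumber\\
&\times\mathcal C^\mu_{\rm DIS}(\xi p;\hat k_1,\dots,\hat k_N). \label{main}
\end{align}
\textit{All Wilson lines point to the future. Each power correction to (\ref{main}) is the value at $z=-1$ of the corresponding correction to (\ref{input}).}
\medskip

No sum over final states was used, so any of the particles may be detected. Take a weight of the form $w=w_0(X_0)\,w_s(X_s)\prod_iw_i(X_i)$, and define
\begin{align}
\mathcal F(\xi)&=\sum_{X_0}w_0\,\delta(\xi-1+\zeta)\,
\mathcal J_0^*\mathcal J_0\big|_{z=-1},\\
\mathcal D_i&=\sum_{X_i}w_i\,2|\hat{\bf k}_i|(2\pi)^{D-1}
\delta(\hat{\bf k}_i-{\bf K}_i)\,\mathcal J_i^*\mathcal J_i,\\
S[w_s]&=\sum_{X_s}w_s\,\mathcal S_1^\dagger(X_s)\,\mathcal S_1(X_s).
\end{align}
Here ${\bf K}_i$ is the spatial momentum of $X_i$. We sum over final colours and average over the target colour. By Schur's lemma, $\mathcal F$ and $\mathcal D_i$ are then unit matrices in the colour of the parent. They remain matrices in its spin. They are the bare fracture and fragmentation functions for the chosen weights.

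We treat (\ref{H}) as a distribution in $q$. At leading power its delta function involves only $\xi p$ and the $\hat k_i$. Squaring (\ref{main}) gives our final formula,
\begin{align}
H^{\mu\nu}[w]\simeq\sum_N\int\ud\xi\,\mathcal F(\xi)
\int\ud\Pi_N\prod_{i=1}^N\mathcal D_i\nonumber\\
\times\ \mathcal C_{\rm DIS}^{\mu\dagger}\;S[w_s]\;\mathcal C_{\rm DIS}^{\nu},
\label{final}
\end{align}
where $\ud\Pi_N$ is the massless $N$-parton phase space of total momentum $q+\xi p$.

This last step is justified as follows. Consider a compact set of rescaled momenta on which the leading coefficients in $\lambda$ of all invariants stay positive. The cones of Sec.~\ref{path} are the same throughout the set, and $f$ is smooth in the momenta. The expansion is therefore uniform and can be integrated. This proves (\ref{final}) for bounded weights supported on such sets.

For unobserved particles, one customarily extends each sum to its full range and drops the scaleless overlaps. That phase-space step is common to SIDIS and annihilation, and we do not prove it anew. The path (\ref{deform}) and the bound (\ref{dominate}) do hold over the whole phase space, including the overlaps.

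With this customary step and $w_s=1$, unitarity gives $S=1$. Equation (\ref{final}) then reduces to the factorized form of \cite{Zhou,Collins}. For $w_s\ne1$ every energetic parton radiates into the detector, and the sum over $N$ must be kept, as for non-global observables \cite{BNRS}.

The matrix $S[w_s]$ is the one that appears in annihilation into $N+1$ jets. It depends on the target only through the direction and colour representation of the struck parton. For $N=1$ the colour space is one-dimensional. The soft distribution is then that of two-jet annihilation, whatever the value of $x$ and whatever is measured on the remnant.

\section{Conclusion}

We have extended the factorization of SIDIS to final states with detected soft particles, and have controlled the Glauber region at every power. The argument rests on the inequality (\ref{gap}), which holds for every graph because $q$ is spacelike. It yields a single integration path for all final states. On that path, the SIDIS integrand is resolved by the same sectors as the annihilation integrand. The factorized amplitude (\ref{main}) and the all-order equality (\ref{soft}) of the soft factors follow.

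The results are perturbative. Replacing the partonic states in (\ref{final}) by hadrons is the usual additional assumption, and we have not derived it. For massive lines we have proved the bound (\ref{massive}), but not the analogue of Result 2. Finally, the constant $\kappa$ vanishes as $x\to0$, so the proof does not reach the Regge limit or resolved photoproduction.

\begin{thebibliography}{99}

\bibitem{Zhou} G.-L. Zhou, \textit{QCD Factorization of Semi-inclusive DIS process at Operator Level}, arXiv preprint (November 2013).

\bibitem{CSS} J. C. Collins, D. E. Soper and G. Sterman, Adv. Ser. Direct. High Energy Phys. \textbf{5}, 1 (1989).

\bibitem{Collins} J. C. Collins, Phys. Rev. D \textbf{57}, 3051 (1998), hep-ph/9709499.

\bibitem{TV} L. Trentadue and G. Veneziano, Phys. Lett. B \textbf{323}, 201 (1994).

\bibitem{BS} A. Berera and D. E. Soper, Phys. Rev. D \textbf{53}, 6162 (1996).

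\bibitem{CFR} S. Catani, D. de Florian and G. Rodrigo, JHEP \textbf{07}, 026 (2012), arXiv:1112.4405.

\bibitem{FSS} J. R. Forshaw, M. H. Seymour and A. Si\'odmok, JHEP \textbf{11}, 066 (2012), arXiv:1206.6363.

\bibitem{BGGP} D. Barcaro, A. Gao, J. R. Gaunt and A. Pathak, arXiv:2607.14259.

\bibitem{Boglione} M. Boglione \textit{et al.}, Phys. Lett. B \textbf{766}, 245 (2017), arXiv:1611.10329.

\bibitem{FS} I. Feige and M. D. Schwartz, Phys. Rev. D \textbf{90}, 105020 (2014), arXiv:1403.6472.

\bibitem{CM} J. C. Collins and A. Metz, Phys. Rev. Lett. \textbf{93}, 252001 (2004).

\bibitem{FL} S. Fleming and O. Z. Labun, arXiv:1210.1508.

\bibitem{KLL} D. Kang, O. Z. Labun and C. Lee, Phys. Lett. B \textbf{748}, 45 (2015), arXiv:1504.04006.

\bibitem{Zhu} Y. J. Zhu, arXiv:2009.08919.

\bibitem{GHJM} E. Gardi, F. Herzog, S. Jones and Y. Ma, arXiv:2407.13738.

\bibitem{BHJNS} T. Becher, P. Hager, S. Jaskiewicz, M. Neubert and D. Schwienbacher, Phys. Rev. Lett. \textbf{134}, 061901 (2025).

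\bibitem{CGM} W. Chen, E. Gardi, R. Ma, Y. Ma, Y. Zhang and Z. Zhu, arXiv:2607.15126.

\bibitem{HRF} E. Gardi, arXiv:2609.29442.

\bibitem{Ma} Y. Ma, arXiv:2601.22144.

\bibitem{CN} S. Coleman and R. E. Norton, Nuovo Cim. \textbf{38}, 438 (1965).

\bibitem{Ioffe} B. L. Ioffe, Phys. Lett. B \textbf{30}, 123 (1969).

\bibitem{LP} R. N. Lee and A. A. Pomeransky, JHEP \textbf{11}, 165 (2013).

\bibitem{NP} L. Nilsson and M. Passare, J. Geom. Anal. \textbf{23}, 24 (2013).

\bibitem{NS} Z. Nagy and D. E. Soper, Phys. Rev. D \textbf{74}, 093006 (2006).

\bibitem{KU} T. Kaneko and T. Ueda, Comput. Phys. Commun. \textbf{181}, 1352 (2010).

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \textit{Singularities of Differentiable Maps}, Vol.~II (Birkh\"auser, 1988).

\bibitem{CG} S. Catani and M. Grazzini, Nucl. Phys. B \textbf{591}, 435 (2000).

\bibitem{CYZZ} H. Chen, T.-Z. Yang, H. X. Zhu and Y. J. Zhu, arXiv:2006.10534.

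\bibitem{BPS} C. W. Bauer, D. Pirjol and I. W. Stewart, Phys. Rev. D \textbf{65}, 054022 (2002).

\bibitem{BNRS} T. Becher, M. Neubert, L. Rothen and D. Y. Shao, JHEP \textbf{11}, 019 (2016).

\end{thebibliography}

\end{document}
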